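\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Difference equations and root systems]
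{Orthogonal polynomials, difference equations of several variables and
root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study self-adjoint difference operators on $\Z^d$, of any order, whose
eigenfunctions are polynomials on an unknown grid. If the grid is irreducible
and not polynomial, we prove that it comes from a root system and that, up to
rational and Gaussian factors, the weight belongs to one of finitely many
$q$-hypergeometric families, cut out by a bound on a Dynkin index. Besides
the weights of Macdonald and Koornwinder, these include weights of types
$G_2$, $F_4$, $E_6$, $E_7$ with an Askey--Wilson type equation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{se1}

We ask which difference operators of several variables have orthogonal
polynomials as eigenfunctions, when nothing is prescribed about the points at
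which the polynomials are evaluated. The operators have the form
$$
D=\sum_{s\in S\cup\{0\}}c_s(x)E^s,\qquad E^sf(x)=f(x+s),
$$
where $S$ is a finite symmetric set generating $\Z^d$. They are self-adjoint
with respect to a weight $\rho(x)$, and their eigenfunctions are polynomials
in $d$ functions $\theta_1(x),\dots,\theta_d(x)$, which we call the grid. The
stencil $S$, the coefficients, the weight, the grid and the eigenvalues are
all unknown.

For $d=1$ and $S=\{\pm1\}$ the answer is the Askey--Wilson polynomials and
their limits. Leonard \cite{Le} proved this under a duality assumption.
Versions that use only the difference equation are due to Gr\"unbaum and
Haine \cite{GH} and Ismail \cite{Is} for a given grid, and to Vinet and
Zhedanov \cite{VZ} for an unknown grid. For differential operators of
arbitrary order in one variable we refer to the recent paper \cite{CS}.

In several variables, Iliev and Xu \cite{IX} solved the problem when
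$\theta(x)=x$, the shifts are $\pm e_i$ and $e_i-e_j$, and the eigenvalue
depends only on the total degree. They also raised the question of larger
stencils. The Macdonald and Koornwinder polynomials \cite{Ma,Ko,St} lie
outside this setting. They are constructed from a root system, and it is
natural to ask whether the difference equation itself forces one, and whether
anything else exists at the same level. We know of no earlier result of this
kind. Okounkov's characterization \cite{Ok} of the interpolation Macdonald
polynomials assumes the symmetry from the start, and the classification of
diffusion operators in \cite{BOZ} is for two variables. Multivariable forms
of Leonard's duality are proposed in \cite{IT,BKZZ}; no duality is assumed
here.

We first show that the grid is always an exponential polynomial
(Theorem~\ref{th3.1}). Call two shifts $s$, $s'$ conjugate if the pairs
$(\theta(x),\theta(x+s))$ and $(\theta(x),\theta(x+s'))$ satisfy the same
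polynomial identities. Roughly, the grid is irreducible if the conjugates of
every nonzero shift span $\R^d$. An irreducible grid that is not polynomial
consists of the basic invariants of a root system $\Phi$, evaluated at
$z=pq^x$ (Theorem~\ref{th3.4}). Our main result, Theorem~\ref{th4.3},
determines the possible weights. When $\Z^d$ is the coroot lattice it says
that, up to a rational function of $z$ and a Gaussian factor,
\begin{equation}\label{1.1}
\rho=\frac{\prod_{\alpha\in\Phi}(z^\alpha;q)_\infty}
{\prod_j(t_jz^{\beta_j};q)_\infty},
\qquad\text{where}\qquad
\sum_j|\beta_j|^2\le\sum_{\alpha\in\Phi}|\alpha|^2
\end{equation}
and the $\beta_j$ form a Weyl invariant multiset of weights. (The sharp
constant needs a symmetry of the degree, which is automatic for the total
degree.) Thus each dimension has only finitely many families, however large
the order of $D$ is. In rank one, \eqref{1.1} allows precisely the four
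Askey--Wilson parameters. For $E_8$ it allows only Macdonald's weight.

Conversely, in the exceptional types and in all types of rank at least $8$,
every multiset that satisfies the inequality and is symmetric about the
origin occurs. It does so with an operator of second order and a positive
orthogonality measure (Theorem~\ref{th5.2}). In particular, $G_2$, $F_4$,
$E_6$ and $E_7$ carry orthogonal polynomials, different from Macdonald's,
whose eigenvalues depend only on the degree.

Several of the weights \eqref{1.1} are known from the integrals of Gustafson
\cite{Gu} and Ito \cite{It}. The operators of Section~\ref{se5} are modeled
on those of \cite{Ma}, and operators of the same shape appear as monopole
operators in the theory of Coulomb branches \cite{BFN}. The inequality in
\eqref{1.1} is the index bound of \cite{AVE}, known in gauge theory as the
condition of asymptotic freedom or conformality \cite{BT}. What is new is
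that a single difference equation forces all of this structure. We do not
classify the weights on reducible or polynomial grids, and we do not
determine the rational factor.

In Section~\ref{se2} we attach a crystallographic group to $D$.
Section~\ref{se3} describes the grid and Section~\ref{se4} the weight. The
list of weights and the orthogonal polynomials are given in
Section~\ref{se5}.

\section{Self-adjoint difference operators on a grid}\label{se2}

Let $V=\N_0^d$ and $\Pi=\C[y_1,\dots,y_d]$. We fix positive integers
$\delta_i$, put $\deg y_i=\delta_i$, and write $\Pi_k$ for the polynomials of
degree at most $k$. The total degree is the case $\delta_1=\dots=\delta_d=1$.
Let $S\subset\Z^d\setminus\{0\}$ be a finite generating set with $S=-S$, and
put $S_0=S\cup\{0\}$. A point $x$ is \emph{interior} if $x+S_0\subset V$.

\begin{Definition}\label{de2.1}
The operator $D=\sum_{s\in S_0}c_s(x)E^s$ is a \emph{Bochner operator} on the
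grid $\theta:V\to\C^d$, with weight $\rho:V\to\C^*$, if
\begin{itemize}
\item[(i)] $\theta$ is injective and $\theta(x+V)$ is Zariski dense for every
$x\in V$;
\item[(ii)] for $s\in S$ and $x,x+s\in V$ we have
\begin{equation}\label{2.1}
\rho(x)c_s(x)=\rho(x+s)c_{-s}(x+s)\neq0;
\end{equation}
\item[(iii)] for every $f\in\Pi$ there is $\cD f\in\Pi$ with
$\deg\cD f\le\deg f$ such that $D(f\circ\theta)=(\cD f)\circ\theta$ at all
interior points.
\end{itemize}
\end{Definition}

Equation \eqref{2.1} expresses self-adjointness, as in
\cite[Proposition~2.2]{IX}. Condition (iii) holds as soon as each $\Pi_k$ has
a basis of eigenfunctions, and by (i) it defines a linear operator $\cD$ on
$\Pi$. No boundary conditions are imposed. After a change of lattice
coordinates, our results therefore apply to any domain that contains a cone
of full dimension.

\begin{Example}
The Meixner and Hahn-type operators on $\N_0^d$ in \cite{IX} are Bochner
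operators with $\theta(x)=x$, for generic parameters. Further examples are
given in Section~\ref{se5}.
\end{Example}

We begin by passing to a generic point of the grid. By (i), the sets
$\{x\in x_0+V:f(\theta(x))\ne0\}$, with $x_0\in V$ and $0\neq f\in\Pi$, have
the finite intersection property. Choose an ultrafilter $\cU$ containing
them. The ultrapower $\F=\C^V/\cU$ is an algebraically closed field. For
$m\in\Z^d$ let $\tau_m:\Pi\to\F$ send $f$ to the class of
$x\mapsto f(\theta(x+m))$. These homomorphisms are distinct, $\tau_0$ is
injective, and
\begin{equation}\label{2.2}
\tau_m\cD=\sum_{s\in S_0}c_{m,s}\,\tau_{m+s},\qquad
c_{m,s}\in\F,\quad c_{m,s}\neq0\text{ for }s\in S.
\end{equation}
Let $\cE\subset\F$ be the algebra generated by all the $\tau_m\Pi$, and let
$K$ be its field of fractions.

A single term of \eqref{2.2} can be isolated by interpolation. For a linear
form $\ell\in\Pi$ write
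$\prod_{s'\in S_0\setminus\{s\}}(X-\tau_{m+s'}\ell)=\sum_ju_jX^j$, where
$u_j\in\cE$. Then for all $f\in\Pi$
\begin{equation}\label{2.3}
c_{m,s}\,\tau_{m+s}(f)\prod_{s'\in S_0\setminus\{s\}}
(\tau_{m+s}\ell-\tau_{m+s'}\ell)=\sum_ju_j\,\tau_m\cD(\ell^jf).
\end{equation}
For generic $\ell$ the product on the left is not zero. In particular
$c_{m,s}\in K$.

By a \emph{degree function} on a field we mean the negative of a real
valuation that is trivial on $\C$. For instance, $\deg$ is a degree function
on $\C(y)$.

\begin{Proposition}\label{pr2.3}
Every $\tau_m$ is injective and $\cE$ is integral over $\tau_m\Pi$. If $v$ is
a degree function on $K$ with $v\circ\tau_0=\deg$, then
$v(\tau_mf)\le\deg f$ for all $m\in\Z^d$ and $f\in\Pi$.
\end{Proposition}

\begin{proof}
Let $s\in S$ and apply \eqref{2.3} to $f^k$. A fixed nonzero multiple of
$(\tau_{m+s}f)^k$ lies, for every $k$, in the finitely generated module
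$\sum_ju_j\tau_m\Pi$. Hence $\tau_{m+s}f$ is integral over the Noetherian
ring $\tau_m\Pi$. Since $S$ generates $\Z^d$, all of $\cE$ is integral over
each $\tau_m\Pi$. So $\tau_m\Pi$ has the same transcendence degree $d$ as
$\tau_0\Pi$, and $\tau_m$ is injective. If $v\circ\tau_m\le\deg$, the same
identity gives $k\,v(\tau_{m+s}f)\le k\deg f+C$ with $C$ independent of $k$.
Therefore $v\circ\tau_{m+s}\le\deg$, and the last assertion follows.
\end{proof}

Join $m$ to $m+s$ for all $s\in S$. We shall use the following rigidity
theorem \cite{Ry,MMV}: \emph{every automorphism of this Cayley graph is an
affine map of $\Z^d$.} Let $\Gamma$ be the group of $\C$-automorphisms
$\gamma$ of $K$ such that $\gamma\tau_m=\tau_{\gamma(m)}$ for some
permutation $m\mapsto\gamma(m)$ of $\Z^d$, and let $W$ be the stabilizer of
$0$.

\begin{Proposition}\label{pr2.4}
The following statements hold.
\begin{itemize}
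\item[(i)] If a $\C$-embedding $\gamma:K\to\F$ satisfies
$\gamma\tau_m=\tau_{m'}$ for one pair $m,m'$, then $\gamma\in\Gamma$ and
$\gamma(c_{m,s})=c_{m',\gamma(m+s)-m'}$.
\item[(ii)] $\Gamma$ acts faithfully and transitively on $\Z^d$ by affine
maps whose linear parts preserve $S$. Its translations form a sublattice
$\Lambda$ of finite index.
\item[(iii)] $W$ is finite and $\cE^W=\tau_0\Pi$.
\item[(iv)] The elements $\tau_my_i$, $m\in\Z^d$, $1\le i\le d$, span a
finite dimensional space over $\C$.
\end{itemize}
\end{Proposition}

\begin{proof}
Applying $\gamma$ to \eqref{2.2} gives a second expansion of $\tau_{m'}\cD$.
Distinct homomorphisms into a field are linearly independent, so the two
expansions agree term by term. Thus $\gamma$ maps $\{\tau_{m+s}:s\in S\}$
onto $\{\tau_{m'+s}:s\in S\}$. Repeating this along paths, we see that
$\gamma$ permutes all the $\tau_m$ by an automorphism of the graph. This
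proves (i).

For every $m$, the isomorphism $\tau_0\Pi\to\tau_m\Pi$ extends to an
embedding $K\to\F$, because $K$ is algebraic over $\tau_0\Pi$. Hence $\Gamma$
is transitive. By the rigidity theorem it acts by affine maps. Their linear
parts permute $S$, so they form a finite group. This gives (ii) and the
finiteness of $W$. By (i), $K$ is Galois over the fraction field of
$\tau_0\Pi$, with group $W$. Since $\cE$ is integral over the normal ring
$\tau_0\Pi$, we obtain (iii).

Finally, choose a basis $h_j\in\cE$ of this field extension, and extend
$\deg$ to a degree function on $K$. The traces
$\sum_{w\in W}w(h_j)\,\tau_{wm}y_i$ lie in $\tau_0\Pi$, and their degrees are
bounded independently of $m$ by Proposition~\ref{pr2.3}. They determine
$\tau_my_i$ linearly, which proves (iv).
\end{proof}

\section{The form of the grid}\label{se3}

\subsection{Exponential polynomials}
An \emph{exponential polynomial} on $\Z^d$ is a finite sum of products of a
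polynomial and a homomorphism $\Z^d\to\C^*$. We now return from the generic
point to the grid itself.

\begin{Theorem}\label{th3.1}
Let $D$ be a Bochner operator. There are $x_1\in V$ and a homomorphism
$e:\cE\to\C$ such that, for $x\in x_1+V$ and $s\in S_0$, the element
$c_{x-x_1,s}$ is regular at $e$ and
$$
\theta(x)=e(\tau_{x-x_1}y),\qquad c_s(x)=e(c_{x-x_1,s}).
$$
On $x_1+V$ the components of $\theta$ are exponential polynomials.
\end{Theorem}

\begin{proof}
For a homomorphism $e:\cE\to\C$ put $\Theta(m)=e(\tau_my)$. We claim that
\begin{equation}\label{3.1}
\theta(x)=\Theta(m),\ x\text{ interior}\quad\Longrightarrow\quad
\theta(x+S_0)=\Theta(m+S_0).
\end{equation}
Let $g\in\Pi$. By Proposition~\ref{pr2.4} there are $f_j\in\Pi$, independent
of $m$, with
$\prod_{s\in S_0}(X-\tau_{m+s}g)=\sum_j\tau_m(f_j)X^j$. By \eqref{2.2} we
have $\sum_jf_j\cD(g^jf)=0$ for all $f\in\Pi$. Evaluate this identity at
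$\theta(x)$. The points $\theta(x+s)$ are distinct and $f$ is arbitrary, so
for $s\in S$ the number $g(\theta(x+s))$ is a root of
$$
\sum_jf_j(\theta(x))X^j=\prod_{s'\in S_0}\bigl(X-g(\Theta(m+s'))\bigr).
$$
As $g$ is arbitrary, $\theta(x+S_0)\subset\Theta(m+S_0)$. The left side has
$|S_0|$ elements, and \eqref{3.1} follows.

Let $B_k$ be the set of sums of $k$ elements of $S_0$. There is $k\ge2$ such
that every bijection $\sigma$ of $B_k$ with $\sigma(0)=0$ and
$\sigma(m+S)=\sigma(m)+S$ for $m\in B_{k-1}$ agrees on $B_2$ with a linear
map. Otherwise a diagonal subsequence of counterexamples would give a
nonlinear automorphism of the graph fixing $0$.

Suppose that $x+B_k\subset V$ and that $\theta(x+m)=\Theta(m_0+m)$ for
$m\in B_1$. By \eqref{3.1}, $\theta(x+B_k)=\Theta(m_0+B_k)$. Since $\theta$
is injective, the equation $\theta(x+m)=\Theta(m_0+\sigma m)$ defines a
bijection $\sigma$ as above. It is the identity on $B_1$, hence on $B_2$.
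Thus the agreement on $B_1$ passes from $(x,m_0)$ to $(x+s,m_0+s)$ for each
$s\in S$.

The ideal of relations among the $\tau_my_i$, $m\in B_1$, is finitely
generated. So for all $x_1$ in a set belonging to $\cU$, the assignment
$\tau_my\mapsto\theta(x_1+m)$, $m\in B_1$, respects these relations. By
integrality it extends to a homomorphism $e:\cE\to\C$. Choose such an $x_1$
so far inside $V$ that every point of $x_1+V$ is joined to $x_1$ by a path
whose vertices satisfy $x+B_k\subset V$. The previous paragraph gives the
formula for $\theta$ on $x_1+V+B_1$. The formula for $c_s(x)$ follows from
\eqref{2.3} with $f=1$ and with $\ell$ separating the points $\theta(x+s)$.

By Proposition~\ref{pr2.4}(iv), on each coset of $\Lambda$ the components of
$\Theta$ are matrix coefficients of a finite dimensional representation of
$\Lambda$. The indicator function of a coset is a sum of exponentials, so
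$\Theta$ is an exponential polynomial on $\Z^d$.
\end{proof}

From now on $\theta$ denotes this exponential polynomial, defined on all of
$\Z^d$, and statements about $c_s(x)$ and $\rho(x)$ refer to $x_1+V$.

\subsection{Irreducible grids}
Let $Z_s\subset\C^{2d}$ be the Zariski closure of the set of all pairs
$(\theta(x),\theta(x+s))$, $x\in\Z^d$.

\begin{Definition}\label{de3.2}
Two shifts $s,s'\in\Z^d$ are \emph{conjugate} if $Z_s=Z_{s'}$. The grid is
\emph{irreducible} if every $Z_s$ is an irreducible variety and the
conjugates of every $s\ne0$ span $\R^d$.
\end{Definition}

\begin{Example}
On the Askey--Wilson grid $\theta(x)=pq^x+p^{-1}q^{-x}$, the curve $Z_1$ is a
symmetric conic, so $1$ and $-1$ are conjugate. On the grid $\theta(x)=x$ no
two distinct shifts are conjugate. For $d\ge2$ a product of one dimensional
grids is reducible.
\end{Example}

For a lattice $P$ let $T=\Hom(P,\C^*)$, and write $\C[P]$ for the span of the
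characters $z^\chi$, $\chi\in P$. Given a bicharacter $b:\Z^d\times P\to\C^*$,
we put $q^s=b(s,\cdot)\in T$ and $T_sf(z)=f(q^sz)$.

\begin{Theorem}\label{th3.4}
Let $d\geq2$, and let $D$ be a Bochner operator on an irreducible grid which
is not a polynomial map. Then $W$ is the Weyl group of an irreducible reduced
root system $\Phi\subset\R^d$, with weight lattice $P$. There are a
$W$-invariant bicharacter $b$, a point $p\in T$ and an identification
$\Pi=\C[P]^W$ such that
$$
\theta(x)=y(pq^x),\qquad \cD=\sum_{s\in S_0}a_s(z)T_s,\qquad
c_s(x)=a_s(pq^x),
$$
where the $a_s$ are rational functions and $w(a_s)=a_{ws}$. Up to roots of
unity, $b(s,\chi)=q^{(s,\chi)}$, where $(\cdot,\cdot)$ is a $W$-invariant
scalar product and $q$ is not a root of unity.
\end{Theorem}

\begin{proof}
The $\Lambda$-orbit of $e$ is dense in the irreducible variety
$\operatorname{Spec}\cE$, since otherwise the grid would lie in finitely many
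varieties of dimension less than $d$. Hence $Z_s$ is the union of the
irreducible $d$-dimensional varieties $Z_{m,s}$ with generic points
$(\tau_my,\tau_{m+s}y)$, of which only finitely many are distinct. By
Proposition~\ref{pr2.4}(i), $Z_{m,s}=Z_{m',s'}$ if and only if an element of
$\Gamma$ maps $(m,m+s)$ to $(m',m'+s')$.

As $Z_s$ is irreducible, $Z_{m,s}$ does not depend on $m$. It follows that
the linear part $L$ of any element of $\Gamma$ satisfies $Ls\in Ws$ for all
$s$. Taking an $s$ which no nontrivial linear part fixes, we get $L\in W$.
Therefore $\Gamma=\Z^d\rtimes W$, the conjugacy classes of shifts are the
$W$-orbits, and $W$ acts irreducibly on $\Q^d$. Denote the translations by
$T_s\in\Gamma$, and put $a_s=c_{0,s}$.

The map $h\mapsto\bigl(x\mapsto e(T_{x-x_1}h)\bigr)$ identifies $\cE$ with
the algebra generated by the translates of the $\theta_i$. Each exponential
occurring in $\theta$ belongs to $\cE$. Let $P\neq0$ be the group that these
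exponentials generate, written additively, and let $z^\chi\in K$ be the
exponential $\chi$, so that $T_sz^\chi=b(s,\chi)z^\chi$. The group $P$ is
torsion free because $K$ is a field containing $\C$. Since $W$ normalizes the
translations, it acts on $P$, preserves $b$, and satisfies
$w(z^\chi)\in\C^*z^{w\chi}$.

The $W$-module $P\otimes\Q$ embeds in $\Hom(\Q^d,\C^*\otimes\Q)$, so it is a
sum of copies of the dual of $\Q^d$. Since $\C[P]\subset K$ and $K$ has
transcendence degree $d$, there is exactly one copy. If some exponential in
$\theta$ had a nonconstant polynomial coefficient, then $K$ would contain a
nonconstant affine function of $x$. Such a function is transcendental over
$\C[P]$, which is impossible. Hence $\cE$ is spanned by the $z^\chi$ with
$\chi$ in a $W$-stable monoid generating $P$. This monoid is a group, because
$\sum_ww\chi=0$. Thus $\cE=\C[P]$ and $T/W\cong\C^d$.

Let $W'$ be the subgroup generated by the elements that fix a divisor of $T$
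pointwise. The finite map $T/W'\to\C^d$ is unramified in codimension one. By
the Zariski--Nagata purity theorem it is \'etale, and so it is an
isomorphism. Thus $W=W'$. The nontrivial elements fixing a divisor act on $P$
as reflections, so $W$ is an irreducible Weyl group. Its reflections form one
or two conjugacy classes, and in the second case neither class generates $W$.
Hence every reflection fixes a divisor, which is a coset of a subtorus of
codimension one. The cosets belonging to $d$ simple reflections have a common
point, since the roots are linearly independent. Taking this point as the
origin of $T$, we get $w(z^\chi)=z^{w\chi}$.

We now use a theorem of Farkas \cite{Fa} (see also \cite[\S7.1]{Lo}): if a
finite group $W$ acts faithfully on a lattice $P$ and $\C[P]^W$ is a
polynomial ring, then $P$ is the weight lattice of a reduced root system with
Weyl group $W$. The reflection representation is absolutely irreducible, so
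an invariant pairing is unique up to a factor. This gives the form of $b$.
The remaining formulas come from Theorem~\ref{th3.1} and
Proposition~\ref{pr2.4}(i).
\end{proof}

We call the grid \emph{standard} if $\Z^d$ is the coroot lattice of $\Phi$
and $b(s,\chi)=q^{(s,\chi)}$ exactly.

\section{Weight functions on an irreducible grid}\label{se4}

In this section $D$ is as in Theorem~\ref{th3.4}. We bound the growth and the
poles of its coefficients, and then compare these bounds with the zeros
required by \eqref{2.1}. We write $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$ and
$(a;q)_{-n}=1/(aq^{-n};q)_n$ for $n\ge0$.

\subsection{The coefficients}
For $\eta\in\R^d$ and $0\ne f\in\C[P]$, let $\deg_\eta f$ be the largest
value of $(\eta,\chi)$ over the monomials $z^\chi$ of $f$. Let $\ini_\eta f$
be the sum of the terms that attain it. We extend both notions to quotients
in the obvious way.

\begin{Proposition}\label{pr4.1}
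There is a vector $\xi\neq0$ such that $\deg f=\deg_\eta f$ and
$\deg_\eta a_s\le0$ for all $f\in\Pi$, $s\in S_0$ and $\eta\in W\xi$.
\end{Proposition}

\begin{proof}
Extend $\deg$ to a degree function $v$ on $K$, and define $\xi$ by
$(\xi,\chi)=v(z^\chi)$. Every monomial of $f\in\Pi$ is a linear combination
of the translates $T_mf$. Hence $\deg_\xi f\le\deg f$ by
Proposition~\ref{pr2.3}. The opposite inequality is the ultrametric
inequality for $v$. As $f$ is invariant, $\xi$ may be replaced by any
$\eta\in W\xi$.

Suppose that $M=\max_s\deg_\eta a_s$ is positive. Since
$\deg\cD f\le\deg f$, we have
$$
\sum_{s:\ \deg_\eta a_s=M}(\ini_\eta a_s)\,T_s(\ini_\eta f)=0
\qquad\text{for }0\ne f\in\Pi .
$$
The maps $f\mapsto T_s(\ini_\eta f)$ are multiplicative. They are also
distinct, because $z^\chi$ occurs in some $\ini_\eta f$ for every $\chi$ in a
Weyl chamber containing $\eta$. This contradicts the linear independence of
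characters.
\end{proof}

We say that the degree is \emph{balanced} if $-\xi\in W\xi$. This is
automatic when $-1\in W$, and we shall see that it holds for the total
degree.

For $\alpha\in\Phi$ let $\wt\alpha$ be the primitive vector of $\Z^d$ on the
ray of $\alpha$, and put $\wh\alpha=2\wt\alpha/|\wt\alpha|^2$. The reflection
in $\alpha$ is $r_\alpha s=s-(s,\wh\alpha)\wt\alpha$, so $(s,\wh\alpha)$ is
an integer for $s\in\Z^d$. Choose $\varpi_\alpha\in P$ with
$r_\alpha\varpi_\alpha=\varpi_\alpha-\alpha$ and
$\varpi_{-\alpha}=-\varpi_\alpha$, and put
$q_\alpha=b(\wt\alpha,\varpi_\alpha)=q_{-\alpha}$. The identity
$b(r_\alpha s,\varpi_\alpha)=b(s,r_\alpha\varpi_\alpha)$ gives
$b(s,\alpha)=q_\alpha^{(s,\wh\alpha)}$. Define
\begin{equation}\label{4.1}
M_s(z)=\prod_{\alpha\in\Phi:\ (s,\wh\alpha)>0}
(z^\alpha;q_\alpha)_{(s,\wh\alpha)}.
\end{equation}
The next statement is close in spirit to the residue conditions of
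\cite{GKV}.

\begin{Proposition}\label{pr4.2}
If $s$ has maximal length in $S$, then $N_s=a_sM_s$ belongs to $\C[P]$.
\end{Proposition}

\begin{proof}
By \eqref{2.3}, $a_s\prod_{s'\in S_0\setminus\{s\}}(T_s\ell-T_{s'}\ell)$ is
in $\C[P]$ for every linear form $\ell$. Let $H$ be an irreducible divisor
along which $a_s$ has a pole, let $z$ be a generic point of $H$, and put
$u=q^sz$. Then $q^{s'}z=wu$ for some $s'\ne s$ and $w\neq1$.

The element $w$ fixes the tangent hyperplane of $H$, so it is a reflection
$r_\alpha$ which is determined by $H$. Consequently $s'$ is unique. Since
$r_\alpha u\ne u$, the stabilizer of $u$ in $W$ is trivial, and the map $y$
is a local isomorphism at $u$. The maps $z\mapsto q^sz$ and
$z\mapsto r_\alpha(q^{s'}z)$ agree on $H$ and have different differentials.
Hence $T_s\ell-T_{s'}\ell$ has a simple zero along $H$ for generic $\ell$,
and the pole of $a_s$ is simple.

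Evaluating $r_\alpha u=q^{s'-s}u$ on the weights orthogonal to $\alpha$, we
find that $s'=s-k\wt\alpha$ for an integer $k$. We may assume $k>0$. The
inequality $|s'|\le|s|$ means that $k\le(s,\wh\alpha)$. Evaluating on
$\varpi_\alpha$ gives $u^\alpha=q_\alpha^k$, that is,
$q_\alpha^{(s,\wh\alpha)-k}z^\alpha=1$. So $M_s$ vanishes on $H$.
\end{proof}

\subsection{The weight}
For $0\ne\beta\in P$, let $\beta'$ be the positive multiple of $\beta$ for
which $(\Z^d,\beta')=\Z$. By \eqref{2.1}, for $s\in S$ we have
\begin{equation}\label{4.2}
\frac{\rho(x+s)}{\rho(x)}=u_s(pq^x),\qquad u_s=\frac{a_s}{T_sa_{-s}}.
\end{equation}
Taking products, we obtain such rational functions $u_s$ for all $s\in\Z^d$.
As the grid is dense, they satisfy $u_{s+s'}=u_s\,T_su_{s'}$. Moreover
$w(u_s)=u_{ws}$, because this holds on the generating set $S$.

\begin{Theorem}\label{th4.3}
Let $d\geq2$, and let $D$ be a Bochner operator on an irreducible grid which
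is not a polynomial map. There are a finite $W$-invariant multiset
$\cN=\{\beta_j\}$ of nonzero weights, numbers $t_j\in\C^*$ and a rational
function $r$ such that
\begin{equation}\label{4.3}
u_s(z)=C_s\,z^{\kappa(s)}\,\frac{r(q^sz)}{r(z)}
\prod_j(t_jz^{\beta_j};q_j)_{(s,\beta_j')},\qquad s\in\Z^d.
\end{equation}
Here $C_s\in\C^*$, the map $\kappa:\Z^d\to P$ is additive, and
$b(s,\beta_j)=q_j^{(s,\beta_j')}$. If the degree is balanced, then
\begin{equation}\label{4.4}
\sum_j|\beta_j|\,|\beta_j'|\le\sum_{\alpha\in\Phi}|\alpha|\,|\wh\alpha|.
\end{equation}
For an arbitrary degree, \eqref{4.4} holds with the right side multiplied by
a constant that depends only on $W$.
\end{Theorem}

\begin{proof}
The first part is a form of the Ore--Sato theorem \cite{Sa}. We give a proof
because we need the multiplicities that it produces.

Let $H\subset T$ be an irreducible divisor and let $\cO$ be its orbit under
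$\Z^d$. We identify $\cO$ with the quotient $A$ of $\Z^d$ by the stabilizer
of $H$. The group $A$ is infinite, since the orbits of $\Z^d$ in $T$ are
dense. Let $n_s(a)$ be the order of $u_s$ along $q^aH$. Each $n_s$ has finite
support, and
$$
n_{s+s'}(a)=n_s(a)+n_{s'}(a+s).
$$
If $s$ stabilizes $H$, the symmetry in $s$ and $s'$ shows that $n_s$ is
constant, hence zero. So $\mu(a)=n_a(0)$ is a function on $A$, and
$n_s(a)=\mu(a+s)-\mu(a)$. In particular, $\mu$ changes its value along only
finitely many edges of a Cayley graph of $A$. It vanishes identically for all
but finitely many orbits $\cO$.

If $A$ has rank at least two, its Cayley graph has one end. Then $\mu$ is
constant outside a finite set, and the contribution of $\cO$ to the divisor
of $u_s$ is that of a factor $T_sr/r$.

If $A$ has rank one, then $H$ is stable under a sublattice of rank $d-1$,
whose closure in $T$ has dimension $d-1$. Hence $H=\{z^{\beta_0}=c\}$ with
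$\beta_0$ primitive in $P$, and $A\cong b(\Z^d,\beta_0)$. Let $k$ be the
order of the torsion subgroup of $A$, and put $\beta=k\beta_0$, $t=c^{-k}$.
Then $b(s,\beta)=\bar q^{\,(s,\beta')}$ for a number $\bar q$. The function
$\mu$ is constant near each of the two ends of $A$. For the factors
$(tz^{\beta};\bar q)_{(s,\beta')}$ and
$(t^{-1}z^{-\beta};\bar q)_{-(s,\beta')}$, the corresponding constants differ
by $1$, with opposite signs. So, after possibly inverting $z^{\beta_0}$ and
$c$, the contribution of $\cO$ is that of
$(tz^\beta;\bar q)_{(s,\beta')}^{\,m}\,T_sr/r$ for a unique integer $m\ge0$.
We put $m$ copies of $\beta$ into $\cN$, and note that
\begin{equation}\label{4.5}
\sum_{a\in A}n_s(a)=km\,(s,\beta').
\end{equation}
Formula \eqref{4.5} and the identity $w(u_s)=u_{ws}$ show that $\cN$ is
$W$-invariant. After division by all these factors, $u_s$ has no zeros or
poles in $T$, so it is a monomial. This proves \eqref{4.3}.

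Now let $s\in S$ have maximal length. By \eqref{4.1}, the quotient
$T_sM_{-s}/M_s$ is a monomial times
$\prod_{(s,\wh\alpha)>0}T_s(1-z^\alpha)/(1-z^\alpha)$, so its orders add up
to zero on every orbit $\cO$. By \eqref{4.2} and \eqref{4.5}, the numbers of
zeros of $N_s$ and of $N_{-s}$ in $\cO$ differ by $km\,(s,\beta')$. Therefore
the Laurent polynomial $N_sN_{-s}$ is divisible by a product $G$ of binomials
$z^{\beta_0}-c'$, with $km\,|(s,\beta')|$ binomials from each orbit $\cO$.

Suppose that the degree is balanced, and let $\eta\in W\xi$. The width
$\deg_\eta+\deg_{-\eta}$ is additive on products and nonnegative on $\C[P]$.
It equals $|(\eta,\chi)|$ on a binomial $z^\chi-c'$, and it is nonpositive on
$a_{\pm s}$ by Proposition~\ref{pr4.1}. Hence the width of $G$ is at most
that of $M_sM_{-s}$:
\begin{equation}\label{4.6}
\sum_j|(s,\beta_j')|\,|(\eta,\beta_j)|
\le\sum_{\alpha\in\Phi}|(s,\wh\alpha)|\,|(\eta,\alpha)|.
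\end{equation}
Choose $\eta\in W\xi$ so that $(s,\eta)$ is maximal. Then $(s,\eta)>0$ and
$(s,\wh\alpha)(\eta,\alpha)\geq0$ for every root, so that
$$
\sum_j(s,\beta_j')(\eta,\beta_j)\le
\sum_{\alpha\in\Phi}(s,\wh\alpha)(\eta,\alpha).
$$
Both sides are $W$-invariant bilinear forms in $s$ and $\eta$. Taking traces,
we see that they are equal to $(s,\eta)/d$ times the two sides of
\eqref{4.4}. This proves \eqref{4.4}.

For an arbitrary degree we replace the width by $2\sum_{w\in W}\deg_{w\xi}$.
This function is also additive, nonnegative on $\C[P]$ and nonpositive on
$a_{\pm s}$, and it equals $\sum_w|(w\xi,\chi)|$ on $z^\chi-c'$. We obtain
\eqref{4.6} summed over $\eta=w\xi$, and we may sum it over the orbit of $s$
as well. By irreducibility and compactness, $\sum_w|(w\eta,\chi)|$ lies
between two positive constant multiples of $|\eta|\,|\chi|$. The last
assertion follows.
\end{proof}

We call the multiset $\cN$ constructed in the proof the \emph{type} of
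$\rho$. Up to isomorphism there are finitely many choices for $\Phi$ and for
the $W$-stable lattice $\Z^d$. The vectors $\beta_j$ and $\beta'_j$ are
nonzero elements of fixed lattices. Hence \emph{there are only finitely many
types in each dimension}, independently of $S$ and of the degree.

\begin{Remark}\label{re4.4}
On a standard grid the $\beta_j$ are primitive, $\beta_j'=\beta_j$, $q_j=q$
and $\wh\alpha=\alpha$. Thus \eqref{4.4} is the inequality in \eqref{1.1}.
For $|q|<1$ the last product in \eqref{4.3} is the shift ratio of
$\prod_j(t_jz^{\beta_j};q)_\infty^{-1}$, and $C_sz^{\kappa(s)}$ is the shift
ratio of a Gaussian in $x$. The numerator in \eqref{1.1} is a product of
theta functions times a Laurent polynomial, so it affects only $C_s$,
$\kappa$ and $r$.
\end{Remark}

\begin{Corollary}\label{co4.5}
For the total degree, $\Phi$ has type $A_d$ or $C_d$, and \eqref{4.4} holds.
\end{Corollary}

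\begin{proof}
Take $\xi$ dominant. The orbit sums of the dominant weights $\chi$ form a
basis of $\Pi$ adapted to the degree, and they have degrees $(\xi,\chi)$.
Comparing Hilbert series, we find that $(\xi,\omega_i)=1$ for every
fundamental weight $\omega_i$. Thus $\xi$ is the sum of the simple coroots.
This sum is a coroot, so the degree is balanced. It is dominant only in types
$A_d$ and $C_d$ (with $B_2=C_2$).
\end{proof}

\section{Orthogonal polynomials}\label{se5}

In this section the grid is standard, and $\Phi$ is either exceptional or of
rank $d\ge8$. We consider multisets with $\cN=-\cN$, a symmetry which is
automatic when $-1\in W$. The classical root systems are written in the usual
coordinates $\epsilon_i$, and $n=d+1$ in type $A$.

\subsection{The list of types}
Equality holds in \eqref{1.1} for the following multisets.
\begin{itemize}
\item[(I)] $\cN=\Phi$, if $\Phi$ is not of type $C$. In type $C_d$, the short
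roots together with four copies of $\{\pm\epsilon_i\}$.
\item[(II)] $m$ copies of the set $\Omega$ in the table below. For $E_6$ and
$E_7$ the set $\Omega$ consists of the $54$, respectively $56$, minuscule
weights.
$$
\begin{array}{c|cccccccc}
\Phi&A_{n-1}&B_d&C_d&D_d&G_2&F_4&E_6&E_7\\ \hline
\Omega&\pm\epsilon_i&\pm\epsilon_i&\pm\epsilon_i&\pm\epsilon_i&
\text{short roots}&\text{short roots}&54&56\\
m&n&2d-1&2d+2&2d-2&4&3&2&3
\end{array}
$$
\item[(III)] In type $A_{n-1}$, the set
$\{\pm(\epsilon_i+\epsilon_j)\}_{i<j}$ together with two copies of
$\{\pm\epsilon_i\}$.
\end{itemize}

\begin{Proposition}\label{pr5.1}
A $W$-invariant multiset $\cN=-\cN$ of primitive weights satisfies
$\sum|\beta_j|^2\le\sum|\alpha|^2$ if and only if it is contained in one of
the multisets {\rm(I)--(III)}.
\end{Proposition}

\begin{proof}
An orbit contributes $\iota(\beta)=|W\beta|\,|\beta|^2$. This number
increases when a nonzero dominant weight is added to a dominant weight
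$\beta$. So it is enough to test the fundamental weights, and then the sums
of two distinct fundamental weights that pass the test.

In types $A_{n-1}$, $B_d$, $C_d$, $D_d$ the bound is $2n(n-1)$, $2d(2d-1)$,
$4d(d+1)$, $4d(d-1)$, respectively. In type $A$ we have
$\iota(\omega_k)=\binom nk k(n-k)/n$, which exceeds the bound for
$3\le k\le n-3$ since $n\geq9$. Among the sums only $\omega_1+\omega_{n-1}$
passes, and it attains the bound. In the other three types
$\iota(\epsilon_1+\dots+\epsilon_k)\geq 2^{k}\binom dk k$ for $k<d$, with
equality, and the same formula holds for $k=d$ in type $C$. The spin weights
contribute $2^dd/4$ in type $B$ and $2^dd/8$ in type $D$. For $d\ge8$ only
$\epsilon_1$ and $\epsilon_1+\epsilon_2$ pass, and their sum does not.

In the exceptional types only the roots and the minuscule weights pass. Their
contributions, with the bound in parentheses, are $12$ and $36$ $(48)$ for
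$G_2$; $24$ and $48$ $(72)$ for $F_4$; $36$, $36$ and $144$ $(144)$ for
$E_6$; $84$ and $252$ $(252)$ for $E_7$; and $480$ $(480)$ for $E_8$. Adding
up the contributions in each type gives the list.
\end{proof}

\subsection{The difference equations}
Let $0<q<1$, and let $\cN=-\cN$ be a $W$-invariant multiset contained in one
of (I)--(III). Choose $t_j\in\C$ with $|t_j|<1$, so that the multiset of
pairs $(\beta_j,t_j)$ is invariant under $W$ and under
$(\beta,t)\mapsto(-\beta,\bar t)$. Let $S$ be the set of short coroots (all
coroots if $\Phi$ is simply laced). With $a^\pm=\max(\pm a,0)$, put
\begin{equation}\label{5.1}
\cD=\sum_{s\in S}a_s(z)(T_s-1),\qquad
a_s=\frac{\prod_j(t_jz^{\beta_j};q)_{(s,\beta_j)^+}}
{\prod_{\alpha\in\Phi}(z^\alpha;q)_{(s,\alpha)^+}},
\end{equation}
and
\begin{equation}\label{5.2}
\Delta(z)=\frac{\prod_{\alpha\in\Phi}(z^\alpha;q)_\infty}
{\prod_j(t_jz^{\beta_j};q)_\infty},\qquad
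\langle f,g\rangle=\int_{\mathbb T}f\,\bar g\,\Delta .
\end{equation}
The integral is taken over the compact torus $\mathbb T\subset T$, on which
$\Delta\geq0$. In case (II) for $B_d$ and $D_d$ let $\xi=2\epsilon_1$. In all
other cases let $\xi$ be the dominant element of $S$. We give
$\Pi=\C[P]^W$ the balanced degree $\deg_\xi$. In types $A$ and $C$ this is
the total degree in the fundamental characters.

\begin{Theorem}\label{th5.2}
The operator \eqref{5.1} preserves every $\Pi_k$ and is self-adjoint with
respect to \eqref{5.2}. Hence $\Pi_k\ominus\Pi_{k-1}$ has an orthogonal basis
of eigenfunctions. For generic $t_j$ and $p$, the restriction of $\cD$ to the
points $pq^x$ is a Bochner operator on an irreducible grid, and its weight
$\Delta(pq^x)$ has type $\cN$.

Consequently, a $W$-invariant multiset $\cN=-\cN$ of primitive weights is the
type of a Bochner operator on a standard grid, for some balanced degree, if
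and only if $\sum|\beta_j|^2\le\sum|\alpha|^2$.
\end{Theorem}

\begin{proof}
We follow Macdonald's argument \cite{Ma} for regularity and symmetry. We have
$(s,\alpha)\le2$, with equality only for $s=\alpha^\vee$. So for $f\in\Pi$
the function $\cD f$ has at most simple poles. They lie on the divisors
$z^\alpha=1$, or on $qz^\alpha=1$ with $\alpha^\vee\in S$. A divisor of the
first kind is fixed pointwise by $r_\alpha$, so the invariant function
$\cD f$ has even order there and is regular. On a divisor of the second kind
only the term $s=\alpha^\vee$ is singular. There $q^sz=r_\alpha z$, so
$T_sf-f$ vanishes. Thus $\cD f\in\Pi$.

Next we show that $\deg_\eta a_s\le0$ for $\eta\in W\xi$. Removing factors
from the numerator does not increase $\deg_\eta$. So we may assume that $\cN$
is one of (I)--(III) and that no $t_j$ is zero. For a multiset $X$ put
$$
\nu(X)=\sum_{\beta\in X}(s,\beta)^+(\eta,\beta)^-.
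$$
Since $\cN=-\cN$ and equality holds in \eqref{1.1}, we have
\begin{equation}\label{5.3}
\sum_j(s,\beta_j)^+\beta_j=\tfrac12\sum_j(s,\beta_j)\beta_j
=\tfrac12\sum_\alpha(s,\alpha)\alpha=\sum_\alpha(s,\alpha)^+\alpha .
\end{equation}
It follows that $\deg_\eta a_s=\deg_{-\eta}a_s=\nu(\cN)-\nu(\Phi)$, and we
may suppose that $(s,\eta)\ge0$.

In case (I) we have $\nu(\cN)=\nu(\Phi)$. In case (II) for $B_d$, $C_d$ and
$D_d$, the vector $\eta$ is a multiple of some $\epsilon_i$, so $\nu(\cN)=0$.
In the remaining cases $\eta\in S$, and every $\beta_j$ takes only the values
$0,\pm1$ on $S$. If $\eta=s$, both numbers $\nu$ vanish. If the angle between
$s$ and $\eta$ is $\pi/3$, then $s-\eta\in S$, whence $\nu(\cN)=0$ and
$\nu(\Phi)\geq1$.

It remains to consider orthogonal pairs $s,\eta\in S$. There are none in
$G_2$, and in each of the other remaining types they form one $W$-orbit. In
type $A$ we take $s=\epsilon_1-\epsilon_2$ and $\eta=\epsilon_3-\epsilon_4$.
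In $F_4$, $E_6$, $E_7$ we take $s=\epsilon_1+\epsilon_2$ and
$\eta=\epsilon_1-\epsilon_2$ in a subsystem $D_4$, $D_5$, $D_6$; then only
the weights with $(\beta,\epsilon_2)>|(\beta,\epsilon_1)|$ contribute. The
result is
$$
\begin{array}{c|ccccc}
&A,\ \text{(II)}&A,\ \text{(III)}&F_4&E_6&E_7\\ \hline
\nu(\cN)&0&2&3&4&6\\
\nu(\Phi)&2&2&5&6&8
\end{array}
$$
Thus $\deg_\eta a_s\le0$ in all cases, and $\cD\Pi_k\subset\Pi_k$.

The function
$$
G_s=a_s\Delta=\frac{\prod_\alpha(q^{(s,\alpha)^+}z^\alpha;q)_\infty}
{\prod_j(t_jq^{(s,\beta_j)^+}z^{\beta_j};q)_\infty}
$$
satisfies $T_{-s}G_s=G_{-s}$. It is holomorphic near the tori
$q^{-us}\mathbb T$, $0\le u\le1$. Shifting the contour gives
$\int G_s\,(T_sf)\,g=\int G_{-s}\,f\,T_{-s}g$, and therefore
$\int(\cD f)g\Delta=\int f(\cD g)\Delta$. The involution
$g^*(z)=\overline{g(1/\bar z)}$ agrees with complex conjugation on
$\mathbb T$. It commutes with $\cD$, since $a_s^*=a_{-s}$. So $\cD$ is
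self-adjoint.

For generic $p$ the map $x\mapsto y(pq^x)$ is injective, it is Zariski dense
on every cone of full dimension, and no $a_s$ has a zero or a pole at $pq^x$.
The identity $T_{-s}G_s=G_{-s}$ gives \eqref{2.1}. Each $Z_s$ is the image of
$T$ under $z\mapsto(y(z),y(q^sz))$, and $Z_{ws}=Z_s$, so the grid is
irreducible. If $t_j\neq0$ and $t_it_j\notin q^{\Z}$ for all $i,j$, no two
factors in the denominator of $\Delta$ cancel in \eqref{4.5}, and the type is
$\cN$. The last assertion now follows from Theorem~\ref{th4.3} and
Proposition~\ref{pr5.1}.
\end{proof}

Case (I) gives the polynomials of Macdonald and Koornwinder. In case (II) we
obtain equations that are admissible in the sense of \cite{IX}, with respect
to the degree $\deg_\xi$.

\begin{Corollary}\label{co5.3}
Let $\cN$ be as in {\rm(II)}, with $\Phi$ of type $A$, $C$, $G_2$, $F_4$,
$E_6$ or $E_7$. Then every orthogonal polynomial
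$f\in\Pi_k\ominus\Pi_{k-1}$ satisfies
$$
\cD f=(q^{-k}-1)(1-\tau q^{k})f,\qquad
\tau=q^{-1}\prod_{j:\ (\xi,\beta_j)=1}t_j .
$$
\end{Corollary}

\begin{proof}
The computation of $\nu$ shows that $\deg_\xi a_s<0$ for $s\ne\pm\xi$; in
type $C$ we have $\nu(\Phi)=1$ for such $s$. We have $\ini_\xi a_{-\xi}=1$.
By \eqref{5.3}, the numerator of $a_\xi$ has two more factors than its
denominator, and the top monomials cancel, so that $\ini_\xi a_\xi=\tau$ when
no $t_j$ is zero. Hence $\cD$ acts on $\Pi_k/\Pi_{k-1}$ as the scalar
$\tau(q^k-1)+q^{-k}-1$, and by continuity in the $t_j$ this holds in general.
As $\cD$ is self-adjoint, it acts by the same scalar on
$\Pi_k\ominus\Pi_{k-1}$.
\end{proof}

\subsection{Summary}
Take the total degree and a standard irreducible grid with $d\ge8$, and
suppose that $\cN=-\cN$. Whatever the order of the equation, its weight is,
up to a rational and a Gaussian factor, one of the following, possibly with
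some parameters equal to zero:
\begin{itemize}
\item[(i)] Macdonald's weight of type $A_d$;
\item[(ii)] the weight of type $A_d$ with denominator
$\prod_i\prod_{k=1}^{d+1}(t_kz_i;q)_\infty(t_k'/z_i;q)_\infty$;
\item[(iii)] the weight of type $A_d$ with denominator
$$
\prod_{i<j}(tz_iz_j;q)_\infty(t'/z_iz_j;q)_\infty
\prod_i\prod_{k=1}^2(t_kz_i;q)_\infty(t_k'/z_i;q)_\infty;
$$
\item[(iv)] Koornwinder's weight;
\item[(v)] the weight of type $C_d$ with denominator
$\prod_i\prod_{k=1}^{2d+2}(t_kz_i;q)_\infty(t_k/z_i;q)_\infty$.
\end{itemize}
Each of the five occurs with an operator of second order. In cases (i)--(iii)
this operator has exactly the stencil considered in \cite{IX}.

Theorem~\ref{th4.3} also applies to the other lattices, to the classical
types of rank less than $8$, and to multisets with $\cN\neq-\cN$. In these
cases it leaves a finite list of types, and we have not decided which of them
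occur.

\begin{thebibliography}{99}

\bibitem{AVE} E.~M. Andreev, \`E.~B. Vinberg and A.~G. Elashvili, Orbits of
greatest dimension in semi-simple linear Lie groups, Funct. Anal. Appl. 1
(1967), 257--261.

\bibitem{BOZ} D. Bakry, S. Orevkov and M. Zani, Orthogonal polynomials and
diffusion operators, Ann. Fac. Sci. Toulouse Math. 30 (2021), 985--1073.

\bibitem{BKZZ} E. Bannai, H. Kurihara, D. Zhao and Y. Zhu, Multivariate $P$-
and/or $Q$-polynomial association schemes, arXiv:2305.00707.

\bibitem{BT} L. Bhardwaj and Y. Tachikawa, Classification of 4d
$\mathcal N=2$ gauge theories, J. High Energy Phys. (2013), no.~12, 100.

\bibitem{BFN} A. Braverman, M. Finkelberg and H. Nakajima, Towards a
mathematical definition of Coulomb branches of $3$-dimensional
$\mathcal N=4$ gauge theories, II, Adv. Theor. Math. Phys. 22 (2018),
1071--1147.

\bibitem{CS} K. Castillo and B. Shapiro, The solution of the Bochner--Krall
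problem, arXiv:2611.11742.

\bibitem{Fa} D.~R. Farkas, Multiplicative invariants, Enseign. Math. 30
(1984), 141--157.

\bibitem{GKV} V. Ginzburg, M. Kapranov and E. Vasserot, Residue construction
of Hecke algebras, Adv. Math. 128 (1997), 1--19.

\bibitem{GH} F.~A. Gr\"unbaum and L. Haine, The $q$-version of a theorem of
Bochner, J. Comput. Appl. Math. 68 (1996), 103--114.

\bibitem{Gu} R.~A. Gustafson, Some $q$-beta and Mellin--Barnes integrals on
compact Lie groups and Lie algebras, Trans. Amer. Math. Soc. 341 (1994),
69--119.

\bibitem{IT} P. Iliev and P. Terwilliger, The Rahman polynomials and the Lie
algebra $\mathfrak{sl}_3(\C)$, Trans. Amer. Math. Soc. 364 (2012),
4225--4238.

\bibitem{IX} P. Iliev and Y. Xu, Discrete orthogonal polynomials and
difference equations of several variables, Adv. Math. 212 (2007), 1--36.

\bibitem{Is} M.~E.~H. Ismail, A generalization of a theorem of Bochner,
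J. Comput. Appl. Math. 159 (2003), 319--324.

\bibitem{It} M. Ito, Askey--Wilson type integrals associated with root
systems, Ramanujan J. 12 (2006), 131--151.

\bibitem{Ko} T.~H. Koornwinder, Askey--Wilson polynomials for root systems of
type $BC$, Contemp. Math. 138 (1992), 189--204.

\bibitem{Le} D.~A. Leonard, Orthogonal polynomials, duality and association
schemes, SIAM J. Math. Anal. 13 (1982), 656--663.

\bibitem{Lo} M. Lorenz, Multiplicative invariant theory, Springer, Berlin,
2005.

\bibitem{Ma} I.~G. Macdonald, Orthogonal polynomials associated with root
systems, S\'em. Lothar. Combin. 45 (2000/01), Art. B45a.

\bibitem{MMV} D.~W. Morris, J. Morris and G. Verret, Isomorphisms of Cayley
graphs on nilpotent groups, New York J. Math. 22 (2016), 453--467.

\bibitem{Ok} A. Okounkov, On Newton interpolation of symmetric functions: a
characterization of interpolation Macdonald polynomials, Adv. in Appl. Math.
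20 (1998), 395--428.

\bibitem{Ry} A.~A. Ryabchenko, Isomorphisms of Cayley graphs of a free
Abelian group, Siberian Math. J. 48 (2007), 919--922.

\bibitem{Sa} M. Sato, Theory of prehomogeneous vector spaces (algebraic
part), notes by T. Shintani, translated by M. Muro, Nagoya Math. J. 120
(1990), 1--34.

\bibitem{St} J.~V. Stokman, Macdonald--Koornwinder polynomials,
arXiv:1111.6112.

\bibitem{VZ} L. Vinet and A. Zhedanov, Generalized Bochner theorem:
characterization of the Askey--Wilson polynomials, J. Comput. Appl. Math. 211
(2008), 45--56.

\end{thebibliography}

\end{document}
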